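\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ev}[1]{\langle #1\rangle}
\newcommand{\ta}[2]{\tau^{(#1)}_{#2}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{One-field reductions of the constrained D$\Delta$mKP hierarchy\\ and their classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we determine all one-field reductions of the positive relativistic Toda (R-Toda) hierarchy,
which is the squared eigenfunction symmetry constraint of the differential-difference modified
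Kadomtsev-Petviashvili (D$\Delta$mKP) hierarchy.
The relation between the fields may be implicit or transcendental, may involve any finite number of sites,
and need only be preserved by one flow.
We prove that there is one trivial reduction, one reduction to the Volterra hierarchy,
two infinite series of linearisable reductions, and nothing else.
The series are given by Toeplitz determinants, and their first members are the two known reductions to the
differential-difference Burgers hierarchy.
The result extends to every combination of positive and negative flows whose two orders differ,
and an example shows that this condition cannot be dropped.
As a consequence, we list the one-field reductions of the constrained D$\Delta$mKP system and of the Ragnisco-Tu hierarchy.
For the latter, exactly five of them express one field through the other.

\begin{description}
\item[PACS numbers:] 02.30.Ik, 05.45.Yv
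\item[Keywords:] D$\Delta$mKP, relativistic Toda, Ragnisco-Tu hierarchy, one-field reduction, classification, Toeplitz determinant
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

Squared eigenfunction symmetry constraints turn (2+1)-dimensional integrable hierarchies into two-field hierarchies
in (1+1) dimensions, the model case being the passage from the Kadomtsev-Petviashvili (KP) to the
Ablowitz-Kaup-Newell-Segur hierarchy \cite{CL,KSS}.
One then looks for one-field reductions, i.e. relations between the two fields that are preserved in time
and leave one arbitrary function.
They are usually found from a symmetry of the Lax pair or from an ansatz, and neither way shows that the resulting list is complete.

In the differential-difference case, the constraint of the D$\Delta$KP hierarchy gives the Ragnisco-Tu hierarchy \cite{CDZ},
which had been thought to have no one-field reduction \cite{MRT}.
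Chen, Zhang and Zhang \cite{CZZ} proved that the constraint of the D$\Delta$mKP hierarchy gives the positive relativistic Toda (R-Toda) hierarchy.
They found two reductions of it to the differential-difference Burgers hierarchy of \cite{LRB},
and a reduction of the Ragnisco-Tu hierarchy to the Volterra hierarchy.
Further constraints leading to the Burgers hierarchy were obtained in \cite{LZZ,LZ},
and the recent paper \cite[Sec.3.1]{LZ} records the Volterra reduction as the only one found so far for the Ragnisco-Tu hierarchy.
To our knowledge no classification has been given for any of these systems.
Here we give one, with no bound on the order of the reduction. The results are these.
\begin{itemize}
\item The two Burgers reductions of \cite{CZZ} are the members $N=0$ of two infinite series $\Sigma^\pm_N$
of linearisable reductions of the R-Toda hierarchy (Theorem \ref{T-series}).
\item Every one-field reduction of a positive R-Toda flow is the trivial one, the Volterra one, or some $\Sigma^\pm_N$.
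The same list serves for all mixed flows of unequal positive and negative orders (Theorem \ref{T-main}, the main result).
\item All one-field reductions of the constrained D$\Delta$mKP system and of the Ragnisco-Tu hierarchy are obtained in closed form
(Theorems \ref{T-mkp} and \ref{T-rt}).
\item The Ragnisco-Tu hierarchy has exactly five explicit reductions (Corollary \ref{C-expl}).
\end{itemize}

The ingredients of the series are classical.
The transformation that generates them is a form of the quotient-difference algorithm \cite{Rut}.
It is the Christoffel transformation of Laurent biorthogonal polynomials at the origin \cite{Zhe},
and a special case of the discrete time R-Toda lattice \cite{KMZ,Suris}.
Determinant solutions of Casorati and Toeplitz type are also well known for these lattices \cite{OKMS,KMZ,Vek}.
What is new is the completeness of the list.
To prove it we show that a one-field reduction forces one of the continued fractions of the spectral problem
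(the T-fractions, cf.\cite{CKV}) to be a rational function.
The comparison of orders used on the way is in the spirit of the symmetry approach \cite{Yam},
and the final answer resembles the termination of the Laplace cascade for hyperbolic equations.

The plan of the paper is the following.
Sec.\ref{sec-2} recalls the hierarchies and defines one-field reductions.
The two series are constructed in Sec.\ref{sec-3}, and the classification is proved in Sec.\ref{sec-4}.
In Sec.\ref{sec-5} it is carried over to the constrained D$\Delta$mKP and D$\Delta$KP systems.
Sec.\ref{sec-6} contains some closing comments.

\section{Preliminary}\label{sec-2}

\subsection{Notations}\label{sec-2-1}

Let $K\supset\mathbb C$ be a field with a $\mathbb C$-linear automorphism $E$ and a $\mathbb C$-linear derivation $\partial_t$
that commutes with $E$. An element of $K$ is written as $x$ or $x_n$, with $x_{n+j}=E^jx_n$.
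We put $\Delta=E-1$, $\Delta^{-1}=E^{-1}+E^{-2}+\cdots$ and $(\ln x)_t=x_t/x$.
The ring of difference operators is $\RR=K[E,E^{-1}]$.
For $Y=\sum_i \alpha^{(i)}E^i\in\RR$, its order $\ord Y$ is the largest $i$ with $\alpha^{(i)}\neq0$, and $\ord 0=-\infty$.
We write $Y^*=\sum_iE^{-i}\alpha^{(i)}$ for the adjoint and $Y_t$ for the coefficientwise derivative.

Given $x\neq0$, let $\varphi$ be a formal symbol with $\varphi_{n+1}=x_n\varphi_n$, and define
\begin{equation}\label{ev}
Y\ev{x}=\frac{Y\varphi}{\varphi}=\sum_i\alpha^{(i)}x^{[i]},\qquad
x^{[i]}=x_nx_{n+1}\cdots x_{n+i-1},\quad x^{[-i]}=\frac1{x_{n-1}\cdots x_{n-i}}\quad(i>0),
\end{equation}
with $x^{[0]}=1$.

\subsection{The R-Toda hierarchy}\label{sec-2-2}

In the variables of \cite{CZZ} the R-Toda spectral problem reads
\begin{equation}\label{sp}
A\varphi=\lambda B\varphi,\qquad A=E+z_n,\quad B=1-r_{n-1}E^{-1}.
\end{equation}
We will often use
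\begin{equation}\label{uy}
u_n=z_n+r_{n-1}=A-BE,\qquad y_n=z_n+r_n=A-EB.
\end{equation}
The flows are labelled by non-constant Laurent polynomials $f(\lambda)=\sum_{s=-q}^pf_s\lambda^s$ over $\mathbb C$,
where $p\geq 0$ and $q\geq0$ denote the orders of the poles of $f$ at $\infty$ and at $0$.
If $q>0$ we assume $z\neq0$. Expand $B^{-1}$ in powers of $E^{-1}$ and $A^{-1}$ in powers of $E$, and put
\begin{subequations}\label{PP}
\begin{align}
P&=\sum_{s\geq0}f_s\bigl((B^{-1}A)^s\bigr)_{\geq0}+\sum_{s>0}f_{-s}\bigl((A^{-1}B)^s\bigr)_{<0},\\
\widetilde P&=\sum_{s\geq0}f_s\bigl((AB^{-1})^s\bigr)_{\geq0}+\sum_{s>0}f_{-s}\bigl((BA^{-1})^s\bigr)_{<0}.
\end{align}
\end{subequations}
The R-Toda flow associated with $f$ is (cf.\cite{Suris,KMZ,BCRR})
\begin{equation}\label{flow}
A_t=\widetilde PA-AP,\qquad B_t=\widetilde PB-BP.
\end{equation}
The right hand sides would vanish without the projections in \eqref{PP}.
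Computing them also with the complementary projections, one sees that the first contains only $E^0$ and the second only $E^{-1}$.
Thus \eqref{flow} is an evolution system for $(z,r)$, polynomial in the shifts of $z$, $r$ and, if $q>0$, of $1/z$.
For $f=\lambda$ and $f=\lambda^{-1}$ it is, respectively,
\begin{subequations}\label{first}
\begin{align}
&z_{n,t}=z_n(r_n-r_{n-1}),&& r_{n,t}=r_n(r_{n+1}+z_{n+1}-r_{n-1}-z_n),\\
&z_{n,t}=\frac{r_n}{z_{n+1}}-\frac{r_{n-1}}{z_{n-1}},&& r_{n,t}=\frac{r_n}{z_n}-\frac{r_n}{z_{n+1}}.
\end{align}
\end{subequations}
The positive hierarchy consists of the flows with $q=0$.

Suppose $zr\neq0$. Since $B^{-1}A=E+\cdots$ and $A^{-1}B=-(r_{n-1}/z_n)E^{-1}+\cdots$, we have
\begin{equation}\label{alpha}
P=\sum_{i=-q}^p\alpha^{(i)}E^i,\qquad \alpha^{(p)}\neq0 \text{ if } p>0,\qquad \alpha^{(-q)}\neq0 \text{ if } q>0.
\end{equation}
Applying \eqref{flow} and its adjoint to formal solutions of $B\varphi=0$, $B^*\varphi=0$ and $A\varphi=0$ gives
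\begin{equation}\label{cons}
(\ln r)_t=\Delta\bigl(P\ev{r}\bigr)=\Delta\bigl(\widetilde P^*\ev{1/r}\bigr),\qquad (\ln z)_t=\Delta\bigl(P\ev{-z}\bigr).
\end{equation}
Besides, \eqref{flow} implies $(AB^{-1})_t=[\widetilde P,AB^{-1}]$ and
\begin{equation}\label{lax}
M_t=[P,M],\qquad M=B^{-1}A=E+B^{-1}u_n=E+u_n+r_{n-1}u_{n-1}E^{-1}+\cdots.
\end{equation}

\begin{lemma}\label{L-lax}
If $u\neq0$, then \eqref{lax} is equivalent to \eqref{flow}.
\end{lemma}
\begin{proof}
The coefficients of $E^0$ and $E^{-1}$ in \eqref{lax} are linear equations that determine $u_t$ and $r_t$, hence $z_t$ and $r_t$, uniquely.
The values given by \eqref{flow} satisfy them.
\end{proof}

\subsection{Gauge equivalence}\label{sec-2-3}

Let $f$ be a polynomial. The constrained D$\Delta$mKP system \cite[Secs.2.3, 4.2]{CZZ} is an evolution system for $(a_n,b_n)$,
with $v=a_nb_n$ and $L=a_nE\Delta^{-1}b_n\Delta$. For $f=\lambda^s$ it satisfies
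\begin{equation}\label{mkp}
L_t=[(L^s)_{\geq1},L],\qquad a_t=(L^s)_{\geq1}a,\qquad (\ln v)_t=\Delta (L^s)_0,
\end{equation}
where in this formula the subscripts refer to powers of $\Delta$. Its first member is
\begin{equation}\label{ab1}
a_{n,t}=a_nb_n(a_{n+1}-a_n),\qquad b_{n,t}=a_nb_n(b_n-b_{n-1}).
\end{equation}
The constrained D$\Delta$KP system, i.e. the Ragnisco-Tu hierarchy \cite{CDZ}, \cite[Sec.3.2]{CZZ}, is
\begin{equation}\label{rt}
Q_t=PQ,\qquad R_t=-P^*R,\qquad P=f(M)_{\geq0},\qquad M=E-Q_nE\Delta^{-1}R_n,
\end{equation}
and it satisfies $M_t=[P,M]$. Its first member is
\begin{equation}\label{rt1}
Q_{n,t}=Q_{n+1}-Q_n^2R_n,\qquad R_{n,t}=-R_{n-1}+Q_nR_n^2.
\end{equation}
We need the known links with \eqref{flow} \cite{CZZ,KMZ} in the following form.

\begin{prop}\label{P-gauge}
For $Q\neq0$ the system \eqref{rt} is equivalent to \eqref{flow} together with
\begin{equation}\label{Qzr}
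r_n=\frac{Q_{n+1}}{Q_n},\qquad z_n=-Q_nR_n-\frac{Q_n}{Q_{n-1}},\qquad (\ln Q)_t=P\ev r.
\end{equation}
For $ab\neq0$ the constrained D$\Delta$mKP system is equivalent to \eqref{flow} together with
\begin{equation}\label{azr}
r_n=a_{n+1}b_n,\qquad z_n=-a_nb_n,\qquad (\ln a)_t=P\ev r-P\ev{-z}.
\end{equation}
\end{prop}
\begin{proof}
If $r_n=Q_{n+1}/Q_n$, then $B^{-1}=QE\Delta^{-1}Q^{-1}$. So the operators $M$ in \eqref{lax} and \eqref{rt} agree when $u=-QR$.
In the second case take a formal $g$ with $g_{n+1}=v g_n$ and $(\ln g)_t=(L^s)_0$, and put $Q=ga$.
Then $Q_{n+1}/Q_n=a_{n+1}b_n$ and
\[
gLg^{-1}=B^{-1}g_nv\,\Delta g^{-1}=B^{-1}(E-v)=M.
\]
The operator $g(L^s)_{\geq1}g^{-1}+(\ln g)_t$ equals $P$. Hence $M_t=[P,M]$, $(\ln Q)_t=P\ev r$ and $(\ln g)_t=P\ev{-z}$.
In both cases Lemma \ref{L-lax} gives \eqref{flow} for generic fields, and therefore identically.
The converse holds because $R=-u/Q$ and $b=-z/a$.
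\end{proof}

\subsection{One-field reductions}\label{sec-2-4}

We count arbitrary functions by means of differentials, so that algebraic and transcendental relations are treated alike.
Suppose that $\Omega$ is a $K$-vector space on which $E$ and $\partial_t$ act as commuting additive maps, $E$ being bijective, with
\[
E(x\omega)=(Ex)(E\omega),\qquad \partial_t(x\omega)=x_t\omega+x\,\partial_t\omega\qquad(x\in K,~\omega\in\Omega).
\]
Suppose also that $d:K\to\Omega$ is a $\mathbb C$-linear derivation commuting with $E$ and $\partial_t$.
Then $\Omega$ is a left $\RR$-module.
The ring $\RR$ is a left and right principal ideal domain.
Hence a finitely generated $\RR$-module is the direct sum of its torsion submodule, which has finite dimension over $K$,
and a free module \cite[Ch.3]{Jac}.

The \emph{rank} of a finite set of elements of $K$ is the rank of the module generated by their differentials.
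Thus $(z,r)$ has rank $k$ when the differentials of $z_{n+j},r_{n+j}$, $1\leq j\leq \ell$, span a space of dimension $k\ell+O(1)$.
By a \emph{one-field reduction} of a two-field system we mean a solution in $K$ of rank one.
This covers the two usual meanings of the term.
\begin{itemize}
\item[(a)] \emph{Substitutions.} Let $z$ and $r$ be functions of finitely many shifts of one field $\xi$,
and let them map a scalar equation $\xi_{n,t}=F(\xi_{n-k},\dots,\xi_{n+k})$ into \eqref{flow}.
All functions are meromorphic, with each $\xi_{n+j}$ in a fixed connected domain, and they may also depend meromorphically on $n\in\mathbb C$ and $t$.
Take for $K$ the field of such functions, for $\partial_t$ the total derivative, and $\Omega=\bigoplus_jK\,d\xi_{n+j}$ with $dn=dt=0$.
The rank is one unless both $z$ and $r$ are independent of $\xi$.
\item[(b)] \emph{Implicit constraints.} Let $I$ be a prime ideal in the ring of polynomials in the shifts of $z,r$ (and $1/z$ if $q>0$),
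with $EI=I$ and $\partial_tI\subset I$.
Take for $K$ the fraction field of the quotient and for $\Omega$ its K\"ahler differentials.
The rank is the difference dimension of $I$ \cite{Lev}, and it is $0$ or $1$ if $I\neq0$.
Analytic constraints that cut out a tower of connected manifolds, one for each finite window of the lattice,
are included in the same way by using meromorphic functions and forms.
\end{itemize}
If a single element $w$ has rank one, the $dw_{n+j}$ are linearly independent, and so the $w_{n+j}$ are algebraically independent over $\mathbb C$.

\section{Two series of reductions of the R-Toda hierarchy}\label{sec-3}

We first write the known reductions in operator form, and then generate the others from them.

\subsection{The elementary reductions}\label{sec-3-1}

If $r=0$, then $B=1$ and $P=\widetilde P$ is a polynomial in $A$. So $z_t=0$, which is the trivial reduction.

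If $z=0$ and $q=0$, then $A=E$ and $\widetilde P=EPE^{-1}$, so the relation $z=0$ is preserved.
The first flow becomes the Volterra equation $r_{n,t}=r_n(r_{n+1}-r_{n-1})$.
By \eqref{Qzr} this is the reduction $Q_{n-1}R_n=-1$ to the Volterra hierarchy found in \cite[Sec.3.4]{CZZ}.

Now let $zr\neq0$. If $u=0$, then $A=BE$ and $P=f(E)$, so that $A_t=B_tE$.
If $y=0$, then $A=EB$ and $\widetilde P=f(E)$, so that $A_t=EB_t$.
Both relations are therefore preserved by all flows. We parametrise them by
\begin{equation}\label{S0}
\Sigma_0^+:~(z_n,r_n)=(-w_{n-1},w_n),\qquad \Sigma^-_0:~(z_n,r_n)=(-1/w_n,1/w_n).
\end{equation}
By \eqref{cons} the flow reduces to the Burgers flow
\begin{equation}\label{bur}
(\ln w)_t=\pm\Delta\bigl(f(E^{\pm1})\ev w\bigr),
\end{equation}
as in \cite[Sec.4.3.2]{CZZ}. This is the image of the linear equation
\begin{equation}\label{lin}
h_t=\pm f(E^{\pm1})h
\end{equation}
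under the Cole-Hopf transformation $w_n=h_{n+1}/h_n$.

\subsection{The Laplace transformation}\label{sec-3-2}

For $zry\neq0$ define $S:(z,r)\mapsto(\tilde z,\tilde r)$ by
\begin{equation}\label{S}
\tilde z_n=z_{n-1}\frac{y_n}{y_{n-1}},\qquad \tilde r_n=r_n\frac{y_{n+1}}{y_n}.
\end{equation}
Then $\tilde u_n=y_n$. The inverse map is defined for $zru\neq0$ and reads
\begin{equation}\label{Sinv}
S^{-1}:~(z_n,r_n)\mapsto\Bigl(z_{n+1}\frac{u_n}{u_{n+1}},~r_n\frac{u_n}{u_{n+1}}\Bigr).
\end{equation}
Note that the two Burgers reductions are exactly the cases in which $S$ or $S^{-1}$ is undefined.

\begin{prop}\label{P-S}
The maps $S$ and $S^{-1}$ take solutions of \eqref{flow} to solutions of \eqref{flow}.
\end{prop}
\begin{proof}
Let $\widetilde A,\widetilde B$ be built from $\tilde z,\tilde r$. Formulas \eqref{S} give $\widetilde BA=\widetilde AB$.
Hence $\widetilde B^{-1}\widetilde A=AB^{-1}$ and $\widetilde A^{-1}\widetilde B=BA^{-1}$, and the operator $P$ of $(\tilde z,\tilde r)$ is $\widetilde P$.
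So $(\tilde z,\tilde r)$ satisfies \eqref{lax}, and Lemma \ref{L-lax} applies because $\tilde u=y\neq0$.
In particular, $S$ gives an isomorphism between the polynomial rings in free variables localised at the shifts of $zru$ and of $zry$,
and it commutes with the derivation \eqref{flow}. Then so does its inverse.
\end{proof}

We will also use the \emph{reflection} $(z_n,r_n)\mapsto(z_{-n},r_{-n-1})$.
In the field $K$ it means replacing $(E,z_n,r_n)$ by $(E^{-1},z_n,r_{n-1})$.
It interchanges $u$ with $y$, and $S$ with $S^{-1}$.

\subsection{Toeplitz determinants}\label{sec-3-3}

Introduce
\begin{equation}
\ta Nn=\det(h_{n+i-j})_{i,j=1}^N,\qquad \ta0n=1,\qquad \ta{-1}n=0.
\end{equation}
For $N\geq0$ these are nonzero polynomials in the $h_{n+j}$, and the Desnanot-Jacobi identity reads
\begin{equation}\label{DJ}
\ta{N+1}n\ta{N-1}n=\bigl(\ta Nn\bigr)^2-\ta N{n+1}\ta N{n-1}.
\end{equation}
For $N=0,1,2,\dots$ define
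\begin{subequations}\label{Sigma}
\begin{align}
\Sigma^+_N:\quad& z_n=-\frac{\ta{N+1}n\ta N{n-1}}{\ta{N+1}{n-1}\ta Nn},&&
r_n=\frac{\ta{N+1}{n+1}\ta N{n-1}}{\ta{N+1}n\ta Nn},\label{Sigma+}\\
\Sigma^-_N:\quad& z_n=-\frac{\ta{N+1}n\ta N{n+1}}{\ta{N+1}{n+1}\ta Nn},&&
r_n=\frac{\ta{N+1}n\ta N{n+2}}{\ta{N+1}{n+1}\ta N{n+1}}.\label{Sigma-}
\end{align}
\end{subequations}
The right hand sides have degree zero in $h$. They are thus rational functions of the shifts of $w_n=h_{n+1}/h_n$,
and $h$ itself need not belong to $K$. For $N=0$ they are \eqref{S0}.

\begin{theorem}\label{T-series}
Let $w$ have rank one. Then $\Sigma^\pm_N=S^{\pm N}\Sigma^\pm_0$, and $w$ is a rational function of the shifts of $z$ and $r$.
The pair \eqref{Sigma} solves \eqref{flow} if and only if $w$ solves \eqref{bur}.
Hence each $\Sigma_N^\pm$ gives a one-field reduction of every flow, linearised by \eqref{lin}.
These reductions are pairwise distinct.
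\end{theorem}
\begin{proof}
For \eqref{Sigma+} the identity \eqref{DJ} yields
\[
y_n=-\frac{\ta{N+2}n\ta N{n-1}}{\ta{N+1}n\ta{N+1}{n-1}}\neq0.
\]
Substituting this into \eqref{S} we obtain \eqref{Sigma+} with $N+1$ in place of $N$.
The other series follows by reflection, since $h_n\mapsto h_{-n}$ sends $\ta Nn$ to $\ta N{-n}$.
We recover $w$ by applying $S^{\mp N}$, so the rank of $(z,r)$ is one.
The statement on the flows follows from Sec.\ref{sec-3-1} and Proposition \ref{P-S}.
Finally, on $\Sigma_N^\pm$ the map $S^{\pm1}$ can be iterated indefinitely and $S^{\mp1}$ exactly $N$ times.
This determines both the sign and $N$.
\end{proof}

In implicit form, $\Sigma_N^+$ says that $u=0$ for $S^{-N}(z,r)$, and $\Sigma^-_N$ says that $y=0$ for $S^N(z,r)$. For example,
\begin{equation}
\Sigma_1^+:~z_{n+1}u_n^2+r_{n-1}u_{n-1}u_{n+1}=0,\qquad
\Sigma_1^-:~z_{n-1}y_n^2+r_ny_{n-1}y_{n+1}=0.
\end{equation}

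\section{Classification of the one-field reductions}\label{sec-4}

We now show that the list of Sec.\ref{sec-3} is complete.

\begin{theorem}\label{T-main}
Let $p\neq q$; for instance, let $f$ be any non-constant polynomial.
Every one-field reduction $(z,r)$ of the flow \eqref{flow} is of exactly one of the following types:
\begin{itemize}
\item[(i)] $r=0$;
\item[(ii)] $z=0$, which requires $q=0$;
\item[(iii)] $\Sigma^\pm_N$ for a unique sign and a unique $N\geq0$, where $w\in K$ has rank one and solves \eqref{bur}.
\end{itemize}
\end{theorem}

The proof occupies Secs.\ref{sec-4-1}--\ref{sec-4-4}.
There we assume that $(z,r)$ is a one-field reduction with $zr\neq0$.
We put $n=0$, so that $x_j=E^jx$, and we denote by $\mathcal F\subset K$ the field generated over $\mathbb C$ by all $z_j,r_j$.

\subsection{Linearisation and the Riccati equation}\label{sec-4-1}

The module $V=\RR\,dz+\RR\,dr$ contains $dx$ for every $x\in\mathcal F$, so it is stable under $\partial_t$.
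Its torsion submodule is stable too, because $Y\omega=0$ implies $Y\partial_t\omega=-Y_t\,\omega$.
The quotient of $V$ by its torsion is free of rank one. Let $\theta$ be a generator.
Define $G\in\RR$, and $x'\in\RR$ for $x\in\mathcal F$, by the following equalities in the quotient:
\[
\partial_t\theta=G\theta,\qquad dx=x'\theta.
\]
The map $x\mapsto x'$ obeys the Leibniz rule, with functions multiplying operators from the left, and
\begin{equation}\label{prime}
(x_1)'=Ex',\qquad (x_t)'=(x')_t+x'G.
\end{equation}
The operators $z'$ and $r'$ are not both zero.
In the case (a) of Sec.\ref{sec-2-4} one may think of $x'$ as the Fr\'echet derivative of $x$, and of $G$ as the linearisation of the scalar equation.

For $m=\varphi_1/\varphi$, the spectral problem \eqref{sp} becomes the Riccati equation
\begin{equation}\label{ric}
m+z=\lambda\Bigl(1-\frac{r_{-1}}{m_{-1}}\Bigr),\qquad\text{i.e.}\qquad m=\frac{\lambda r}{\lambda-z_1-m_1}.
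\end{equation}
Iterating the second form gives two formal solutions,
\begin{equation}\label{minf}
m^\infty=r+O(\varepsilon),~~\varepsilon=\lambda^{-1},\qquad\qquad
m^0=-\frac r{z_1}\varepsilon+O(\varepsilon^2),~~\varepsilon=\lambda.
\end{equation}
They lie in $\mathcal F[[\varepsilon]]$, and their coefficients involve only the $z_j,r_j$ with $j\geq0$.
All operations act on series coefficientwise, and $\val$ denotes the lowest exponent of $\varepsilon$.
For either solution,
\begin{equation}\label{c}
c=\frac{m\,m_1}{\lambda r}\qquad\text{has}\qquad\val c=1.
\end{equation}

\begin{lemma}\label{L-time}
Both series \eqref{minf} satisfy $(\ln m)_t=\Delta\rho$, where $\rho=P\ev m$.
\end{lemma}
\begin{proof}
Put $H=A-\lambda B$ and $\varphi_1=m\varphi$. Then $H\varphi=0$, and \eqref{flow} gives $H_t\varphi=-H(\rho\varphi)$. In view of \eqref{ric} this is
\[
H_t\ev m=-m\,\Delta\rho+\frac{\lambda r_{-1}}{m_{-1}}\Delta\rho_{-1}.
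\]
On the other hand, differentiating $H\ev m=0$ gives
\[
H_t\ev m=-m(\ln m)_t+\frac{\lambda r_{-1}}{m_{-1}}(\ln m_{-1})_t.
\]
So $e=(\ln m)_t-\Delta\rho$ satisfies $e=c\,e_1$. By \eqref{c}, $e=0$.
\end{proof}

\subsection{Comparison of orders}\label{sec-4-2}

We call a series in $\RR((\varepsilon))$ \emph{bounded} if the orders of its coefficients are bounded above.
The next lemma is the only place where $p\neq q$ is used.

\begin{lemma}\label{L-bounded}
At least one of the series $(m^\infty)'$ and $(m^0)'$ is bounded.
\end{lemma}
\begin{proof}
Let $m$ be one of \eqref{minf}, and suppose that $m'$ is not bounded.
Then $X=m^{-1}m'=\sum_{k\geq0}X^{(k)}\varepsilon^k$ is not bounded either. From \eqref{ric},
\begin{equation}\label{X}
X=c\,EX+\frac1r\,r'+\frac m{\lambda r}Ez'.
\end{equation}
The coefficients of the last two terms have order at most some integer $C$.
Let $k_0$ be the first index with $\ord X^{(k_0)}>C$. Since $\val c=1$, induction on $k$ in \eqref{X} shows that
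\begin{equation}\label{grow}
\ord X^{(k)}=\ord X^{(k_0)}+k-k_0\qquad(k\geq k_0).
\end{equation}

For $Y=\sum_kY^{(k)}\varepsilon^k\in\RR((\varepsilon))$ define the weight
\[
\wt Y=\limsup_{k\to\infty}\bigl(\ord Y^{(k)}-k\bigr).
\]
Bounded series have weight $-\infty$, while $\nu=\wt X$ is finite by \eqref{grow}.
The weight of a sum is at most the largest weight of its terms, with equality if only one term has that weight.
Moreover, for nonzero $W\in\RR$ and nonzero $\xi\in K((\varepsilon))$,
\[
\wt Y_t\leq\wt Y,\qquad \wt(WY)=\wt(YW)=\wt Y+\ord W,\qquad \wt(\xi Y)=\wt Y-\val\xi.
\]
In the last formula the inequality $\leq$ holds because any finitely many coefficients of $Y$ contribute a bounded series to $\xi Y$.
Applying this inequality to $\xi^{-1}$ gives equality.

By Lemma \ref{L-time} and \eqref{prime},
\begin{equation}\label{key}
X_t+XG=\Delta\rho'.
\end{equation}
Put $\gamma=\max(\ord G,0)$. The left hand side has weight $\nu+\gamma$ if $\gamma>0$, and weight at most $\nu$ if $\gamma=0$.
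For the right hand side we use \eqref{ev} and \eqref{alpha}. Up to a bounded series,
\[
\rho'=\sum_{i\neq0}\alpha^{(i)}m^{[i]}W_iX,\qquad
W_i=1+E+\dots+E^{i-1},\quad W_{-i}=-E^{-1}-\dots-E^{-i}\quad(i>0).
\]
If $\alpha^{(i)}\neq0$, the $i$-th term contributes to $\Delta\rho'$ a series of weight $\nu+\max(i,0)-\val m^{[i]}$.

For $m=m^\infty$ we have $\val m^{[i]}=0$, and this weight is $\nu+\max(i,0)$.
So $\wt(\Delta\rho')=\nu+p$ if $p>0$, and $\wt(\Delta\rho')\leq\nu$ if $p=0$. Thus \eqref{key} forces $\gamma=p$.
For $m=m^0$ we have $\val m^{[i]}=i$, the weight is $\nu+\max(-i,0)$, and in the same way $\gamma=q$.
Since $\gamma$ does not depend on the choice of $m$ and $p\neq q$, the two series cannot both be unbounded.
\end{proof}

\subsection{Rationality}\label{sec-4-3}

Let $m$ be one of \eqref{minf} for which $m'$ is bounded. Write \eqref{ric} as
\begin{equation}\label{T}
m_j=T_j(m_{j-1}),\qquad T_j(x)=\lambda-z_j-\frac{\lambda r_{j-1}}x.
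\end{equation}

\begin{lemma}\label{L-quad}
The series $m$ is algebraic over $K(\lambda)$, of degree at most two.
\end{lemma}
\begin{proof}
The coefficients of $m$ involve only $z_j,r_j$ with $j\geq0$, so the powers of $E$ in $m'$ are bounded below.
Hence only finitely many powers of $E$ occur in $m'$.
For $x\in\mathcal F$ let $\delta x$ be the coefficient of $E^0$ in $x'$.
Then $\delta:\mathcal F\to K$ is a derivation, and $\delta x_j$ is the $j$-th shift of the coefficient of $E^{-j}$ in $x'$.
It follows that
\[
\delta z_j=\delta r_j=\delta m_j=0\qquad\text{for all large }|j|,
\]
and that the $\delta z_j,\delta r_j$ do not all vanish.

Let $l$ be the largest index with $(\delta z_l,\delta r_{l-1})\neq(0,0)$.
For $j>l$ we have $\delta m_j=\lambda r_{j-1}m_{j-1}^{-2}\,\delta m_{j-1}$, and therefore $\delta m_l=0$.
Choose $k<l$ with $\delta m_k=0$, and let $T=T_l\circ\dots\circ T_{k+1}$.
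This is a M\"obius transformation with coefficients in $\mathcal F[\lambda]$, and $m_l=T(m_k)$.
Let $\delta$ act on its coefficients, with $\delta\lambda=\delta x=0$.
Then $(\delta T)(x)$ is a polynomial over $K[\lambda]$ of degree at most two in $x$, divided by the square of the denominator of $T$.
Also $(\delta T)(m_k)=\delta m_l=0$.

It remains to see that $\delta T\neq0$. Put $\mu^{(k)}=\lambda-1$ and $\mu^{(j)}=T_j(\mu^{(j-1)})$ for $j>k$. By induction,
\[
\mu^{(j)}\big|_{\lambda=0}=-z_j\neq0,\qquad \mu^{(j)}=\lambda-z_j-r_{j-1}+O(\lambda^{-1})\quad\text{at }\lambda=\infty.
\]
If $\delta T=0$, then $\delta\mu^{(l)}=0$. This gives $\delta z_l=\delta r_{l-1}=0$, contrary to the choice of $l$.
So $m_k$, and with it $m$, satisfies a nonzero equation of degree at most two.
\end{proof}

\begin{lemma}\label{L-rat}
The series $m$ belongs to $K(\lambda)$.
\end{lemma}
\begin{proof}
Otherwise $m$ has a minimal polynomial $x^2-\sigma x+\pi$ over $K(\lambda)$, with $\pi\neq0$ and $\sigma^2-4\pi\neq0$.
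The minimal polynomial of $m_1=T_1(m)$ is $x^2-\sigma_1x+\pi_1$, and its roots are the images under $T_1$ of the roots of the former one. Hence
\begin{equation}\label{sp1}
\sigma_1=2(\lambda-z_1)-\frac{\lambda r\sigma}\pi,\qquad
\pi_1=(\lambda-z_1)^2-(\lambda-z_1)\frac{\lambda r\sigma}\pi+\frac{\lambda^2r^2}\pi,
\end{equation}
and $\sigma_1^2-4\pi_1=(\lambda r/\pi)^2(\sigma^2-4\pi)$.
The shift preserves the order of a rational function at $0$ and at $\infty$.
By the last relation, $\pi$ therefore has a simple zero at $0$ and a simple pole at $\infty$.
The same is then true of $\pi_1$ and $\lambda^2/\pi$. The second equation of \eqref{sp1} shows that
\[
\frac{\lambda r\sigma}\pi-(\lambda-z_1)=\frac{\lambda^2r^2/\pi-\pi_1}{\lambda-z_1}
\]
vanishes at $0$ and is finite at $\infty$. Consequently
\begin{equation}\label{recover}
r=\frac\pi\sigma\Big|_{\lambda=\infty},\qquad z_1=-r\,\frac{\lambda\sigma}\pi\Big|_{\lambda=0}.
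\end{equation}

Write $\sigma$ and $\pi$ as reduced fractions with monic denominators, and let $K_0$ be the field generated over $\mathbb C$ by their coefficients.
By \eqref{recover}, $r,z_1\in K_0$. By \eqref{sp1}, $\sigma_1,\pi_1\in K_0(\lambda)$, so that $EK_0\subset K_0$.
Thus all $z_j,r_j$ with $j\geq1$ lie in the finitely generated field $K_0$, and their differentials span a space of finite dimension.
Then $(z,r)$ has rank zero, a contradiction.
\end{proof}

\subsection{Termination of the Laplace sequence}\label{sec-4-4}

\begin{lemma}\label{L-term}
Let $zr\neq0$, and suppose that \eqref{ric} has a nonzero solution $m\in K(\lambda)$.
Then there is $N\geq0$ such that either $S^N(z,r)$ is defined and has $y=0$, or $S^{-N}(z,r)$ is defined and has $u=0$.
\end{lemma}
\begin{proof}
Compare the two sides of the first equation in \eqref{ric}.
At $\lambda=\infty$, either $m(\infty)=r$ or $m$ has a simple pole.
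At $\lambda=0$, either $m(0)=-z$ or $m$ has a simple zero.
Away from $0$ and $\infty$, over the algebraic closure of $K$, the poles of $m$ are the zeros of $m_{-1}$, with the same multiplicities.
Since $m_{-1}$ and $m$ have equally many zeros there, $m$ has as many zeros as poles there. Only two cases remain:
\[
\text{(I)}~~m(\infty)=r,~~m(0)=-z;\qquad\qquad\text{(II)}~~m(\infty)=\infty,~~m(0)=0.
\]

In case (I) we use induction on the degree of $m$, i.e. its number of poles. If $y=0$ there is nothing to prove.
If $y\neq0$, then $m(0)\neq m(\infty)$, so $m$ is not constant. Also $S$ is defined. Put
\begin{equation}
\tilde m=\lambda\,\frac{m-r}{m+z}.
\end{equation}
Equation \eqref{ric} gives $m_1+z_1=\lambda(m-r)/m$, whence $\tilde m_1=\lambda-y_1m/(m-r)$. Together with \eqref{S} this yields
\[
\tilde m_1+\tilde z_1-\lambda+\frac{\lambda\tilde r}{\tilde m}
=\frac{y_1}{y(m-r)}\bigl(-ym+z(m-r)+r(m+z)\bigr)=0.
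\]
So $\tilde m$ solves the Riccati equation of $S(z,r)$.
The function $(m-r)/(m+z)$ has the same degree as $m$, a zero at $\infty$ and a pole at $0$.
Hence $\tilde m$ has degree one less than $m$ and is finite at $\infty$.
It is again in case (I), and the induction applies.

In case (II), the function $\lambda r_{-1}/m_{-1}=\lambda-z-m$ solves the Riccati equation of the reflected pair, and it is finite at $\infty$.
So the reflected pair is in case (I). Reflection interchanges $S$ with $S^{-1}$ and $y$ with $u$, which gives the second alternative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
The fields $z$ and $r$ cannot both vanish, since the rank is one.
If $zr\neq0$, Lemmas \ref{L-bounded}--\ref{L-term} show that $S^{\mp N}(z,r)$ has the form $\Sigma_0^\pm$ for some $N$, some sign and some nonzero $w\in\mathcal F$.
The maps $S^{\pm1}$ are rational, so $w$ and $(z,r)$ generate the same field under shifts, and $w$ has rank one.
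Theorem \ref{T-series} now gives \eqref{Sigma}, the equation \eqref{bur}, and the uniqueness of the sign and of $N$.
\end{proof}

\subsection{Further discussion}\label{sec-4-5}

Theorem \ref{T-main} shows that a one-field reduction of a single positive flow is a reduction of the whole positive hierarchy.
It also shows that the relations between $z$ and $r$ are algebraic and autonomous, although this was not assumed.
In the case (a) of Sec.\ref{sec-2-4}, every scalar lattice equation that is mapped non-trivially into a positive R-Toda flow
is mapped through $z_t=0$, a Volterra flow or a Burgers flow.
In the case (b), the invariant prime ideals of difference dimension one are the ideals of $r=0$, of $z=0$ (if $q=0$) and of the $\Sigma_N^\pm$.

The hypothesis $p\neq q$ cannot be removed.
For $f=\lambda-\lambda^{-1}$, equations \eqref{first} show that the relation $z=1$ is preserved,
and that it leaves $r_{n,t}=r_n(r_{n+1}-r_{n-1})$.
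This reduction is not in the list, because in \eqref{Sigma} the function $z$ is homogeneous of degree $\pm1$ in $w$.

\section{Reductions of the constrained D$\Delta$mKP and D$\Delta$KP systems}\label{sec-5}

In this section $f$ is a non-constant polynomial.
The passage from $(z,r)$ to $(a,b)$ or $(Q,R)$ involves a summation, and we first fix its time dependence. Put
\begin{equation}
Q_n^+=\frac{\ta{N+1}n}{\ta N{n-1}},\quad g_n^+=\frac{\ta{N+1}{n-1}}{\ta N{n-1}},\qquad
Q_n^-=\frac{\ta N{n+1}}{\ta{N+1}n},\quad g_n^-=\frac{\ta Nn}{\ta{N+1}n}.
\end{equation}
On $\Sigma^\pm_N$ we have $Q^\pm_{n+1}/Q^\pm_n=r_n$ and $g^\pm_{n+1}/g^\pm_n=-z_n$.

\begin{lemma}\label{L-int}
If $h$ is a free field evolving by \eqref{lin}, then on $\Sigma_N^\pm$ we have $(\ln Q^\pm)_t=P\ev r$ and $(\ln g^\pm)_t=P\ev{-z}$.
\end{lemma}
\begin{proof}
Both identities are linear in $f$.
They hold for the constant term of $f$, since $Q^\pm$ and $g^\pm$ have degree $\pm1$ in $h$.
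Let $f=\lambda^s$ with $s\geq1$.
By \eqref{cons}, the difference of the two sides of either identity is a shift invariant rational function of finitely many $w_{n+j}$.
It is therefore a complex number.
Under $h_j\mapsto\zeta^jh_j$ the fields $z,r$ are multiplied by $\zeta^{\pm1}$, and both sides by $\zeta^{\pm s}$.
So this number is zero.
\end{proof}

\subsection{The constrained D$\Delta$mKP system}\label{sec-5-1}

\begin{theorem}\label{T-mkp}
The one-field reductions of the constrained D$\Delta$mKP flow are $a=0$ and $b=0$, in which the other field is stationary, and
\begin{subequations}\label{abN}
\begin{align}
&a_n=\kappa\,\frac{\ta{N+1}n}{\ta{N+1}{n-1}},&& b_n=\frac1\kappa\,\frac{\ta N{n-1}}{\ta Nn},\label{abN+}\\
&a_n=\kappa\,\frac{\ta N{n+1}}{\ta Nn},&& b_n=\frac1\kappa\,\frac{\ta{N+1}n}{\ta{N+1}{n+1}}.\label{abN-}
\end{align}
\end{subequations}
Here $N\geq0$, and $\kappa\neq0$ is independent of $n$ and $t$.
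The field $w$ has rank one and solves \eqref{bur}, with the upper sign for \eqref{abN+} and the lower sign for \eqref{abN-}.
\end{theorem}
\begin{proof}
If $ab=0$, then $L=0$ and the flow vanishes. Let $ab\neq0$.
Since $\Delta(da/a)=dr/r-dz/z$ and $b=-z/a$, the pairs $(a,b)$ and $(z,r)$ have the same rank.
By Proposition \ref{P-gauge} and Theorem \ref{T-main}, $(z,r)$ is some $\Sigma_N^\pm$.
From $a_{n+1}/a_n=-r_n/z_n$ we get $a=\kappa\,Q^\pm/g^\pm$ with $E\kappa=\kappa$, which is \eqref{abN}.
By Lemma \ref{L-int}, the last equation of \eqref{azr} is equivalent to $\kappa_t=0$. This also proves the converse.
\end{proof}

The members $N=0$, in which $b$ or $a$ is constant, give the Burgers reductions of \cite{CZZ}.
The next member of \eqref{abN+} is
\begin{equation}
a_n=\frac{b_{n+1}-b_n}{b_nb_{n+1}(b_n-b_{n-1})},
\end{equation}
and it reduces \eqref{ab1} to $b_{n,t}=1-b_n/b_{n+1}$.

\subsection{The Ragnisco-Tu hierarchy}\label{sec-5-2}

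\begin{theorem}\label{T-rt}
The one-field reductions of the Ragnisco-Tu flow \eqref{rt} are the Volterra reduction $Q_{n-1}R_n=-1$ and
\begin{subequations}\label{QRN}
\begin{align}
&Q_n=\frac{\ta{N+1}n}{\ta N{n-1}},&& R_n=\frac{\ta{N-1}{n-1}}{\ta Nn},&& h_t=f(E)h,\label{QRN+}\\
&Q_n=\frac{\ta{N-1}{n+1}}{\ta Nn},&& R_n=\frac{\ta{N+1}n}{\ta N{n+1}},&& h_t=-f(E^{-1})h,\label{QRN-}
\end{align}
\end{subequations}
where $N\geq0$ and $h\in K$ has rank one. In each case $h$ is a rational function of the shifts of $Q$ and $R$.
\end{theorem}
\begin{proof}
If $Q=0$, then $M=E$, and we have \eqref{QRN-} with $N=0$.
Let $Q\neq0$. Then $r\neq0$. Since $\Delta(dQ/Q)=dr/r$ and $R=-u/Q$, the pairs $(Q,R)$ and $(z,r)$ have the same rank.
By Proposition \ref{P-gauge} and Theorem \ref{T-main}, either $z=0$, which is the Volterra reduction, or $(z,r)$ is some $\Sigma_N^\pm$.

In the latter case write $Q^\pm=h^{\pm1}\beta$, where $\beta$ is a rational function of the shifts of $w$, and define $h\in K$ by $Q=h^{\pm1}\beta$.
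From $Q_{n+1}/Q_n=r_n$ we get $h_{n+1}/h_n=w_n$.
By Lemma \ref{L-int}, the last equation of \eqref{Qzr} is equivalent to \eqref{lin}.
Finally, \eqref{DJ} gives
\[
u_n=-\frac{\ta{N+1}n\ta{N-1}{n-1}}{\ta N{n-1}\ta Nn}\quad\text{on }\Sigma^+_N,\qquad
u_n=-\frac{\ta N{n+1}\ta{N+2}n}{\ta{N+1}n\ta{N+1}{n+1}}\quad\text{on }\Sigma^-_N.
\]
So $R=-u/Q$ yields \eqref{QRN+} in the first case, and \eqref{QRN-} with $N+1$ in place of $N$ in the second.
The steps are reversible by Proposition \ref{P-gauge}.
\end{proof}

\subsection{Explicit reductions}\label{sec-5-3}

We call a reduction \emph{explicit} if one field is a function of finitely many shifts of the other.
In terms of Sec.\ref{sec-2-4}, the differential of one field lies in the $\RR$-module generated by that of the other.

\begin{corollary}\label{C-expl}
The explicit one-field reductions of a positive R-Toda flow are $r=0$, $z=0$, $r_n=-z_n$ and $r_n=-z_{n+1}$.
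Those of a Ragnisco-Tu flow are $Q=0$, $R=0$, $Q_{n-1}R_n=-1$ and
\begin{equation}\label{new}
Q_n=\frac{R_{n-1}}{R_n^2}-\frac1{R_{n+1}},\qquad\qquad R_n=\frac{Q_{n+1}}{Q_n^2}-\frac1{Q_{n-1}}.
\end{equation}
\end{corollary}
\begin{proof}
In \eqref{Sigma} the differentials of the two fields generate the free module $\RR\,dw$, and in \eqref{QRN} they generate $\RR\,dh$.
The units of $\RR$ are the monomials $xE^j$ with $x\neq0$.
So one field generates the module if and only if it depends on exactly one shift of $w$, respectively of $h$.
Being homogeneous, it is then a Laurent monomial in the $h_{n+j}$.

For $k\geq2$ the determinant $\ta kn$ is of degree one in its highest variable $h_{n+k-1}$,
and its part free of this variable is nonzero, since it contains $h_n^k$.
In \eqref{Sigma+}, the highest variable of $z$ and that of $r$ each occur in just one factor, a determinant of size $N+1$.
In \eqref{QRN+}, the same holds for $Q$ with size $N+1$, and for $R$ with size $N$ when $N\geq1$.
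Hence explicitness requires $N=0$ in \eqref{Sigma+} and $N\leq1$ in \eqref{QRN+}.
The series \eqref{Sigma-} and \eqref{QRN-} are the mirror images of these, with $Q$ and $R$ interchanged.
For $N=1$ we have $R=1/h$ in \eqref{QRN+} and $Q=1/h$ in \eqref{QRN-}, which gives \eqref{new}.
\end{proof}

For example, the first relation in \eqref{new} turns \eqref{rt1} into $R_{n,t}=-R_n^2/R_{n+1}$, which is $h_{n,t}=h_{n+1}$ for $h=1/R$.

\section{Concluding remarks}\label{sec-6}

We have classified the one-field reductions of the R-Toda hierarchy, and of the constrained D$\Delta$mKP and D$\Delta$KP systems that lie over it.
For positive flows, the Volterra reduction of \cite{CZZ} is the only non-trivial one that is not parametrised by the linear equation \eqref{lin}.
The two Burgers reductions of that paper extend to two infinite series, consisting of the pairs $(z,r)$ whose Laplace sequence terminates on one side.

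Some questions are left open.
For flows with $p=q$, which include the Ablowitz-Ladik lattice in R-Toda variables, the series $\Sigma_N^\pm$ are still reductions.
But Sec.\ref{sec-4-5} shows that there are others, and we have not classified them.
Reductions of rank zero, such as the stationary ones, are finite-dimensional and form a separate problem; see \cite{Mik} for recent results on the Volterra lattice.
Relations that involve complex conjugation or the reflection of $n$, or that take different forms on even and odd sites,
lie outside the definition of Sec.\ref{sec-2-4}.

\end{document}
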